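\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\BI}{\mathrm{BI}}
\newcommand{\CBI}{\mathrm{CBI}}
\newcommand{\DL}{\mathrm{DL}_{\mathrm{CBI}}}
\newcommand{\aemp}{\emptyset}
\newcommand{\memp}{\varnothing}
\newcommand{\mtrue}{\top^*}
\newcommand{\mfalse}{\bot^{\!*}}
\newcommand{\mneg}{\mathord{\sim}}
\newcommand{\mor}{\mathbin{\overset{*}{\vee}}}
\newcommand{\wand}{\mathbin{-\mkern-6mu*}}
\newcommand{\inv}{\mathord{-}}
\newcommand{\gtrue}{\mathbf{t}}
\newcommand{\gfalse}{\mathbf{f}}
\newcommand{\gneg}{\mathsf{n}}
\newcommand{\gimp}{\mathbin{\sqsupset}}
\newcommand{\su}{\mathbf{I}}
\newcommand{\sn}{\natural}
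\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\eqv}{\;\Leftrightarrow\;}
\newcommand{\yields}{\;\Rightarrow\;}

\begin{document}

\title{Classical $\BI$: Completeness Without Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a short proof that Brotherston and Calcagno's display calculus
for Classical $\BI$ ($\CBI$) is complete for its resource models. The
original proof passes through a modal logic and Sahlqvist's theorem, and
later work replaces these by a representation theorem for algebras. We build
a countermodel directly from the calculus: its resources are ultrafilters of
\emph{structures}, ordered by cut-free provability. No second proof system is
involved, no axioms have to be derived, and the additive and multiplicative
connectives are treated together. Since the cut rule is never used,
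cut-elimination follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Bunched logics, which begin with O'Hearn and Pym's $\BI$~\cite{OP}, put two
propositional logics side by side. The additive one enjoys weakening and
contraction, while the multiplicative one describes how resources are split
and combined. \emph{Classical $\BI$} ($\CBI$), due to Brotherston and
Calcagno~\cite{BC}, is the variant in which both are classical. Its models are
relational commutative monoids in which each element has a unique dual, and
its proof theory is a display calculus $\DL$ in the sense of
Belnap~\cite{Belnap}. The main theorem of~\cite{BC} says that $\DL$ proves
every consecution that is valid in these models.

The proof in~\cite{BC} translates $\CBI$ into a modal logic, applies
Sahlqvist's completeness theorem, and then simulates the resulting Hilbert
proofs in $\DL$. The simplest alternative known to us combines Docherty and
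Pym's prime filter construction~\cite{DP} with Brotherston's translation from
axiomatic proofs to display proofs~\cite{Bro}. This avoids Sahlqvist's
theorem, but it still needs a Hilbert system, its algebra of formulas, and
display derivations of its axioms. In this paper we show that these can all be
dispensed with. The only result we take for granted is Zorn's lemma.

\medskip\noindent\emph{Model-theoretic perspective:}
A canonical model is usually made of sets of formulas, and its frame
conditions are checked by proving suitable formulas. We use sets of
structures, for which the required laws are already rules of the calculus.
The semicolon is a meet, so one can speak of ultrafilters of structures. The
comma is a commutative monoid operation, which composes ultrafilters. The
composite of the two structural negations is an order automorphism, which
sends each ultrafilter to its dual. The models themselves are recalled in
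Section~\ref{sec:models}.

\medskip\noindent\emph{Proof-theoretic perspective:}
We give each formula a lower value, determined by its behaviour as an
antecedent, and an upper value, determined by its behaviour as a consequent.
The left rule for a connective says that the lower value is contained in the
true one, and the right rule says that the true value is contained in the
upper one. This device comes from semantic proofs of
cut-elimination~\cite{Schutte,Okada}. Here it takes the place of all the
derivations and translations in the earlier proofs. We state the calculus and
the theorem in Section~\ref{sec:calculus}, prove the theorem in
Section~\ref{sec:completeness}, and discuss the sources of the method in
Section~\ref{sec:related}.

\section{Frame semantics for $\CBI$}
\label{sec:models}

In this section we recall the semantics of~\cite{BC}, and put it in a form
that is the same for the additive and the multiplicative connectives.

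\begin{defn}[$\CBI$-model]
A \emph{$\CBI$-model} is a tuple $\langle R,\circ,e,\inv,\infty\rangle$ with
$\circ\colon R\times R\to\mathcal P(R)$, $\inv\colon R\to R$ and
$e,\infty\in R$, subject to the following conditions. The operation $\circ$,
extended to sets by $A\circ B=\bigcup_{x\in A,\,y\in B}x\circ y$, is
commutative and associative, and for all $x,y\in R$,
\[
x\circ e=\{x\},\qquad\qquad \infty\in x\circ y\eqv y=\inv x .
\]
\end{defn}

\begin{proposition}[Duals]\label{prop:duals}
In a $\CBI$-model, $\inv\inv x=x$ and $\inv e=\infty$, and the condition
$\inv z\in x\circ y$ is symmetric in $x,y,z$.
\end{proposition}

\begin{proof}
The equations hold because $\infty\in\inv x\circ x$ and
$\infty\in e\circ\infty$. The condition $\inv z\in x\circ y$ is equivalent to
$\infty\in z\circ(x\circ y)$, which is symmetric.
\end{proof}

Formulas are built from propositional variables $P$ by the two
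\emph{families} of logical connectives below. The table also lists the
structural connectives of Section~\ref{sec:calculus}. A statement written in
the generic symbols of the last row is asserted for each of the two families.
\[
\begin{array}{l|cccccc|ccc}
&\multicolumn{6}{c|}{\text{logical}}&\multicolumn{3}{c}{\text{structural}}\\ \hline
\text{additive}&\top&\bot&\neg&\wedge&\vee&\to&\aemp&\sharp&;\\
\text{multiplicative}&\mtrue&\mfalse&\mneg&*&\mor&\wand&\memp&\flat&,\\ \hline
\text{generic}&\gtrue&\gfalse&\gneg&\sqcap&\sqcup&\gimp&\su&\sn&\odot
\end{array}
\]

\begin{defn}[Satisfaction]
An \emph{environment} $\rho$ for a model assigns a subset of $R$ to each
variable. The set $\sem F$ of elements satisfying $F$ is defined by
$\sem P=\rho(P)$, by the Boolean clauses for the additive connectives, and by
\begin{gather*}
\sem{\mtrue}=\{e\},\qquad \sem{\mfalse}=R\setminus\{\infty\},\qquad
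\sem{\mneg F}=\{r\mid\inv r\notin\sem F\},\qquad
\sem{F*G}=\sem F\circ\sem G,\\
\sem{F\mor G}=\{r\mid \forall s,t.\ \inv r\in s\circ t\text{ implies }
 \inv s\in\sem F\text{ or }\inv t\in\sem G\},\\
\sem{F\wand G}=\{r\mid \forall s,t.\ t\in r\circ s\text{ and }s\in\sem F
 \text{ imply }t\in\sem G\}.
\end{gather*}
\end{defn}

We also let the connectives act on subsets of $R$. In the additive family,
$\gtrue=R$, $\gneg A=R\setminus A$ and $A\sqcap B=A\cap B$. In the
multiplicative family, $\gtrue=\{e\}$, $\gneg A=\{r\mid\inv r\notin A\}$ and
$A\sqcap B=A\circ B$. In both, we put
\[
\gfalse=\gneg\gtrue,\qquad A\sqcup B=\gneg(\gneg A\sqcap\gneg B),\qquad
A\gimp B=\gneg A\sqcup B .
\]

\begin{lemma}[Operations on sets]\label{lem:sets}
In any $\CBI$-model:
\begin{enumerate}
\item $\gneg$ is an involution that reverses inclusion. The operations
$\sqcap$ and $\sqcup$ are commutative and associative, with units $\gtrue$ and
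$\gfalse$. They distribute over arbitrary unions and arbitrary intersections
respectively, and in particular are monotone.
\item $A\sqcap B\subseteq C$ iff $A\subseteq B\gimp C$.
\item $\sem{\cdot}$ commutes with every logical connective.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the multiplicative family needs comment. In (1), the claims for $\gneg$
and $\sqcap$ are immediate, and those for $\sqcup$ follow by applying $\gneg$.
Next, $r\notin B\gimp C$ means that $\inv r\in s\circ\inv t$ for some $s\in B$
and $t\notin C$. By Proposition~\ref{prop:duals}, $\inv r\in s\circ\inv t$ iff
$t\in r\circ s$. This gives (2) and the case of $\wand$ in (3). The case of
$\mfalse$ follows from $\inv e=\infty$, and the other cases hold by
definition.
\end{proof}

\section{The display calculus $\DL$}
\label{sec:calculus}

In this section we recall the calculus of~\cite{BC} and state the main
theorem.

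\begin{defn}[Structure / consecution / validity]
\emph{Structures} are generated by
$X::=F\mid\su\mid\sn X\mid X\odot X$, where $F$ is a formula and the two
families may be mixed freely. A \emph{consecution} has the form $X\vdash Y$.
The antecedent reading $\Psi_X$ and the consequent reading $\Upsilon_X$ of a
structure are the formulas given by
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\Psi_F=F,&\Psi_{\su}=\gtrue,&\Psi_{\sn X}=\gneg\Upsilon_X,&
 \Psi_{X\odot Y}=\Psi_X\sqcap\Psi_Y,\\[2pt]
\Upsilon_F=F,&\Upsilon_{\su}=\gfalse,&\Upsilon_{\sn X}=\gneg\Psi_X,&
 \Upsilon_{X\odot Y}=\Upsilon_X\sqcup\Upsilon_Y.
\end{array}
\]
The consecution $X\vdash Y$ is \emph{valid} if
$\sem{\Psi_X}\subseteq\sem{\Upsilon_Y}$ for every $\CBI$-model and
environment.
\end{defn}

The rules of $\DL$ are as follows, with $\Leftrightarrow$ marking those that
may be used in both directions. The identity, display and structural rules are
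\[
\begin{array}{ll}
\text{(Id)}&P\vdash P\\
\text{(Cut)}&X\vdash F\text{ and }F\vdash Y\yields X\vdash Y\\[3pt]
\text{(D1)}&X\odot Y\vdash Z\eqv X\vdash\sn Y\odot Z\eqv Y\odot X\vdash Z\\
\text{(D2)}&X\vdash Y\odot Z\eqv X\odot\sn Y\vdash Z\eqv X\vdash Z\odot Y\\
\text{(D3)}&X\vdash Y\eqv\sn Y\vdash\sn X\eqv\sn\sn X\vdash Y\\[3pt]
\text{(Assoc)}&W\odot(X\odot Y)\vdash Z\eqv(W\odot X)\odot Y\vdash Z\\
&W\vdash(X\odot Y)\odot Z\eqv W\vdash X\odot(Y\odot Z)\\
\text{(Unit)}&\su\odot X\vdash Y\eqv X\vdash Y\eqv X\vdash Y\odot\su\\
\text{(Wk)}&X\vdash Z\yields X;Y\vdash Z\qquad\qquad X\vdash Z\yields X\vdash Y;Z\\
\text{(Ctr)}&X;X\vdash Z\yields X\vdash Z\qquad\qquad X\vdash Z;Z\yields X\vdash Z
\end{array}
\]
and the logical rules are
\[
\begin{array}{l@{\qquad}l}
\text{\emph{Left rule}}&\text{\emph{Right rule}}\\[2pt]
\su\vdash X\yields\gtrue\vdash X&\su\vdash\gtrue\\
\gfalse\vdash\su&X\vdash\su\yields X\vdash\gfalse\\
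\sn F\vdash X\yields\gneg F\vdash X&X\vdash\sn F\yields X\vdash\gneg F\\
F\odot G\vdash X\yields F\sqcap G\vdash X&
 X\vdash F\text{ and }Y\vdash G\yields X\odot Y\vdash F\sqcap G\\
F\vdash X\text{ and }G\vdash Y\yields F\sqcup G\vdash X\odot Y&
 X\vdash F\odot G\yields X\vdash F\sqcup G\\
X\vdash F\text{ and }G\vdash Y\yields F\gimp G\vdash\sn X\odot Y&
 X\odot F\vdash G\yields X\vdash F\gimp G.
\end{array}
\]
(In~\cite{BC} a sequence of steps (D1)--(D3) counts as a single inference,
which makes no difference to provability.)

\begin{proposition}[Soundness]\label{prop:sound}
Every consecution provable in $\DL$ is valid.
\end{proposition}

\begin{proof}
Fix a model and environment, and read $X\vdash Y$ as
$\sem{\Psi_X}\subseteq\sem{\Upsilon_Y}$. We use Lemma~\ref{lem:sets}. The rules
(D1), (D2) and the right rule for $\gimp$ follow from part (2), commutativity
and $\gneg\gneg A=A$. The rules (D3), (Assoc), (Unit) and the two-premise
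logical rules follow from part (1). The remaining logical rules are trivial
under this reading, and (Id), (Cut), (Wk) and (Ctr) are elementary facts about
sets.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
Every valid consecution has a proof in $\DL$, and indeed one that does not use
\textup{(Cut)}.
\end{theorem}

The proof occupies Section~\ref{sec:completeness}. Together with soundness,
the theorem gives the following result, which is obtained separately
in~\cite{BC} from Belnap's theorem.

\begin{corollary}[Cut-elimination]\label{cor:cut}
Every consecution provable in $\DL$ has a cut-free proof.
\end{corollary}

\section{Completeness of $\DL$}
\label{sec:completeness}

In this section we prove Theorem~\ref{thm:main}, in three steps. In
subsection~\ref{sub:order} we read the display and structural rules as
properties of a preorder. In subsection~\ref{sub:points} we form a
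$\CBI$-model from its ultrafilters. In subsection~\ref{sub:truth} we use the
logical rules to show that this model is a countermodel.

From now on, $X\vdash Y$ asserts that the consecution has a \emph{cut-free}
proof. We do not assume that this relation is reflexive or transitive.

\subsection{Structures as an ordered set}\label{sub:order}

By (D3) we have $X\vdash\sn Y\eqv\sn\sn Y\vdash\sn X\eqv Y\vdash\sn X$. Using
this with (D3), we get
$\sn X\vdash Y\eqv\sn Y\vdash\sn\sn X\eqv\sn X\vdash\sn\sn Y\eqv\sn Y\vdash X$.
Thus
\begin{equation}\label{eq:flip}
X\vdash\sn Y\eqv Y\vdash\sn X,\qquad\qquad \sn X\vdash Y\eqv\sn Y\vdash X .
\end{equation}

\begin{defn}[Preorder / null structure]
Write $X\le Y$ if $Y\vdash Z$ implies $X\vdash Z$ for every structure $Z$, and
write $X\approx Y$ if $X\le Y\le X$. Call $X$ \emph{null} if $X\vdash\aemp$.
We abbreviate $\sharp\flat X$ by $\overline X$.
\end{defn}

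\begin{lemma}[Properties of $\le$]\label{lem:order}\leavevmode
\begin{enumerate}
\item $\odot$ is monotone. Up to $\approx$, it is commutative and associative
with unit $\su$.
\item $X;Y$ is a greatest lower bound of $X$ and $Y$, and $\aemp$ is a
greatest element.
\item $\sn\sn X\approx X$, \ $\sn\su\approx\su$, \ and
$\sn(X\odot Y)\approx\sn X\odot\sn Y$.
\item $X\vdash Y$ iff $X;\sharp Y$ is null, and $X,Y\vdash\memp$ iff
$X;\overline Y$ is null. The null structures are exactly the least elements.
\item $\overline{\flat X}\approx\sharp X$, and $X\mapsto\overline X$ is an
order automorphism up to $\approx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Monotonicity and commutativity come from (D1). The rest is (Assoc) and
(Unit).

(2) By (Wk) and commutativity, $X;Y$ is a lower bound. If $W\le X$ and
$W\le Y$, then $W\le W;W\le X;Y$ by (Ctr) and (1). Also
$X\approx\aemp;X\le\aemp$.

(3) The first claim is (D3). For the others, \eqref{eq:flip}, (D2), (Unit) and
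commutativity give
\begin{align*}
\sn\su\vdash Z&\eqv\sn Z\vdash\su\eqv\su\odot\sn Z\vdash\su
 \eqv\su\vdash Z\odot\su\eqv\su\vdash Z,\\
\sn(X\odot Y)\vdash Z&\eqv\sn Z\vdash X\odot Y\eqv\sn X\odot\sn Z\vdash Y
 \eqv\sn X\vdash Y\odot Z\eqv\sn X\odot\sn Y\vdash Z .
\end{align*}

(4) By (Unit) and (D2), $X\vdash Y$ iff $X;\sharp Y\vdash\aemp$. By (D1) and
(Unit), $X,Y\vdash\memp$ iff $X\vdash\flat Y$, which gives the second claim.
If $X$ is null, then $X\vdash Z$ for all $Z$ by (Wk) and (Unit), so $X$ is
least. Conversely, a least element lies below the null structure
$P;\sharp P$, and so is null.

(5) Every structure is equivalent to one of the form $\sn Z$, by (3). So, by
\eqref{eq:flip}, $\sn X\le\sn Y$ holds iff $W\vdash Y$ implies $W\vdash X$ for
all $W$. This last condition is the same for both families. Hence
\[
\flat X\le\flat Y\eqv\sharp X\le\sharp Y .
\]
It follows that
$X\le Y\eqv\flat\flat X\le\flat\flat Y\eqv\overline X\le\overline Y$, and that
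$\flat\flat\flat X\approx\flat X$ implies
$\overline{\flat X}\approx\sharp X$. The map is onto up to $\approx$ because
$W\approx\sharp\sharp W\approx\overline{\flat\sharp W}$.
\end{proof}

\subsection{Ultrafilters as resources}\label{sub:points}

A nonempty set of structures is \emph{directed} if any two of its members have
a lower bound in the set. A \emph{filter} is an upward closed directed set
with no null member, and a \emph{point} is a maximal filter. By Zorn's lemma,
every directed set with no null member is contained in a point. For a point
$x$,
\begin{equation}\label{eq:member}
W\in x\quad\text{iff}\quad X;W\text{ is non-null for all }X\in x .
\end{equation}
Indeed, filters are closed under the semicolon. Conversely, if the right-hand
side holds then $\{X;W\mid X\in x\}$ lies in a point, which contains $W$ and
includes $x$, and so equals $x$.

\begin{defn}[Composition / dual / coherence]
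For directed sets $a,b$ and points $x,y$, put
\begin{align*}
a\cdot b&=\{(X,Y)\mid X\in a,\ Y\in b\},&
|a|&=\{z\mid z\text{ is a point and }a\subseteq z\},\\
x\circ y&=|x\cdot y|,&
\inv x&=\{W\mid\overline W\in x\},
\end{align*}
where $(X,Y)$ is the structure formed with the comma. Call $a$
\emph{coherent} if no $X\in a$ satisfies $X\vdash\memp$.
\end{defn}

By Lemma~\ref{lem:order}(1), $a\cdot b$ is directed, and reordering or
rebracketing a product changes neither its coherence nor the points that
contain it. Points are defined in terms of the order alone, so $\inv x$ is a
point by Lemma~\ref{lem:order}(5). By \eqref{eq:member} and
Lemma~\ref{lem:order}(4),
\begin{equation}\label{eq:coherent}
a\subseteq\inv x\quad\text{iff}\quad x\cdot a\text{ is coherent}.
\end{equation}
In particular, a point $y$ equals $\inv x$ iff $x\cdot y$ is coherent. This
condition is symmetric, so $\inv\inv x=x$.

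\begin{lemma}[Products]\label{lem:product}
For directed sets $a$ and $b$, we have $|a\cdot b|=|a|\circ|b|$.
\end{lemma}

\begin{proof}
We first show that if $c,d$ are directed and $c\cdot d$ is coherent, then
$x\cdot d$ is coherent for some point $x\supseteq c$. The set
$\{X;\overline Y\mid X\in c,\ Y\in d\}$ is directed and has no null member, by
Lemma~\ref{lem:order}(1), (4) and (5). Any point $x$ containing it has
$c\subseteq x$ and $d\subseteq\inv x$, and \eqref{eq:coherent} applies.

Now let $z\in|a\cdot b|$. By \eqref{eq:coherent}, $a\cdot b\cdot\inv z$ is
coherent. Enlarge first $a$ and then $b$ as above, to obtain points
$x\supseteq a$ and $y\supseteq b$ with $x\cdot y\cdot\inv z$ coherent. By
\eqref{eq:coherent} again, $z\in x\circ y$. The reverse inclusion is
immediate.
\end{proof}

Let $E=|\{\memp\}|$. Since $|x|=\{x\}$ for a point $x$, the lemma gives
\[
(x\circ y)\circ z=|x\cdot y\cdot z|=x\circ(y\circ z),\qquad\qquad
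x\circ E=|x\cdot\{\memp\}|=\{x\}.
\]
Moreover $\circ$ is commutative, and the condition $\inv z\in x\circ y$ is
symmetric in $x,y,z$, since it says that $x\cdot y\cdot z$ is coherent. It
remains to cut the set $E$ of units down to a single one.

\begin{lemma}[Canonical model]\label{lem:model}
Let $x_0$ be a point, choose $e\in E$ with $x_0\in x_0\circ e$, and put
$R=\{x\mid x\circ e\text{ is nonempty}\}$ and $\infty=\inv e$. Then
$\langle R,\circ,e,\inv,\infty\rangle$ is a $\CBI$-model containing $x_0$.
Furthermore $R\cap E=\{e\}$, and whenever $z\in x\circ y$, either all or none
of $x,y,z$ lie in $R$.
\end{lemma}

\begin{proof}
We always have $x\circ e\subseteq\{x\}$, with equality exactly when $x\in R$.
Let $z\in x\circ y$. If $x\in R$, then
$z\in(x\circ e)\circ y=(x\circ y)\circ e$, which forces $z\in z\circ e$. If
$z\in R$, then $z\in(x\circ y)\circ e=(x\circ e)\circ y$, so $x\in R$. The
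same applies to $y$, which proves the last claim.

From $x_0\in x_0\circ e$ we now get $x_0,e\in R$. If $u\in R\cap E$, then
$u\in u\circ e\subseteq E\circ e=\{e\}$. Finally, for $x\in R$ and any point
$y$,
\[
\infty\in x\circ y\eqv\inv y\in x\circ e\eqv y=\inv x .
\]
In particular $\infty\in x\circ\inv x$, so $\inv x$ and $\infty$ lie in $R$.
Thus $R$ is closed under the operations, and the model conditions hold.
\end{proof}

\subsection{From proof rules to satisfaction}\label{sub:truth}

Fix a model as in Lemma~\ref{lem:model}. We define the \emph{lower} and
\emph{upper values} of a structure by
\[
\lo X=\{x\in R\mid X\in x\},\qquad\qquad \up X=R\setminus\lo{\sharp X},
\]
and we take the environment $\rho(P)=\lo P$. Intersections below are taken
within $R$.

\begin{lemma}[Values of structures]\label{lem:values}
We have
\begin{gather}
\lo\su=\gtrue,\qquad\lo{\sn X}=\gneg\up X,\qquad
 \lo{X\odot Y}=\lo X\sqcap\lo Y,\label{eq:lower}\\
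\up\su=\gfalse,\qquad\up{\sn X}=\gneg\lo X,\qquad
 \up{X\odot Y}=\up X\sqcup\up Y,\label{eq:upper}\\
\up Y=\bigcup_{X\vdash Y}\lo X,\qquad\qquad
 \lo X=\bigcap_{X\vdash Y}\up Y.\label{eq:dense}
\end{gather}
\end{lemma}

\begin{proof}
In the additive family, \eqref{eq:lower} holds by Lemma~\ref{lem:order}(2) and
the definition of $\up X$. In the multiplicative family, the first and third
equations follow from Lemmas~\ref{lem:product} and~\ref{lem:model}. The second
holds because $\flat X\in x$ iff $\sharp X\in\inv x$, by
Lemma~\ref{lem:order}(5) and $\inv\inv x=x$.

Thus $\up X=\gneg\lo{\sn X}$ in both families. Equivalent structures have the
same lower value, so \eqref{eq:upper} follows from \eqref{eq:lower} and
Lemma~\ref{lem:order}(3).

By \eqref{eq:member} and Lemma~\ref{lem:order}(4), $\sharp Y\notin x$ iff
$X\vdash Y$ for some $X\in x$. This is the first equation of
\eqref{eq:dense}, and it implies the inclusion $\subseteq$ in the second. If
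$x\in R\setminus\lo X=\up{\sharp X}$, then $W\vdash\sharp X$ for some
$W\in x$. Then $X\vdash\sharp W$ by \eqref{eq:flip}, while
$x\notin\up{\sharp W}$. This gives the other inclusion.
\end{proof}

\begin{lemma}[Truth]\label{lem:truth}
For every structure $X$, we have $\lo X\subseteq\sem{\Psi_X}$ and
$\sem{\Upsilon_X}\subseteq\up X$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, \eqref{eq:upper} and Lemma~\ref{lem:sets}, the claim is
preserved by the structural connectives. So it suffices to show
$\lo H\subseteq\sem H\subseteq\up H$ for formulas $H$, which we do by
induction on $H$.

Equation~\eqref{eq:dense} turns rules into inclusions, in three ways. If
$X\vdash Y$, then $\lo X\subseteq\up Y$. If $W\vdash Z$ implies $H\vdash Z$
for all $Z$, then $\lo H\subseteq\lo W$. If $Z\vdash W$ implies $Z\vdash H$
for all $Z$, then $\up W\subseteq\up H$. In particular, the case of a variable
is (Id). The cases $H=\gtrue$, $\gfalse$, $\gneg F$, $F\sqcap G$, $F\sqcup G$
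and $F\gimp G$ are, in that order:
\begin{align*}
\lo H&\subseteq\lo\su=\sem H\subseteq\up H,\\[3pt]
\lo H&\subseteq\up\su=\sem H\subseteq\up H,\\[3pt]
\lo H&\subseteq\lo{\sn F}=\gneg\up F\subseteq\sem H
 \subseteq\gneg\lo F=\up{\sn F}\subseteq\up H,\\[3pt]
\lo H&\subseteq\lo{F\odot G}=\lo F\sqcap\lo G\subseteq\sem H
 \subseteq\up F\sqcap\up G
 =\bigcup_{X\vdash F,\ Y\vdash G}\lo{X\odot Y}\subseteq\up H,\\
\lo H&\subseteq\bigcap_{F\vdash X,\ G\vdash Y}\up{X\odot Y}
 =\lo F\sqcup\lo G\subseteq\sem H
 \subseteq\up F\sqcup\up G=\up{F\odot G}\subseteq\up H,\\
\lo H&\subseteq\bigcap_{X\vdash F,\ G\vdash Y}\up{\sn X\odot Y}
 =\gneg\up F\sqcup\lo G\subseteq\sem H
 \subseteq\gneg\lo F\sqcup\up G=\up{\sn F\odot G}\subseteq\up H.
\end{align*}
In each line, the first inclusion is the left rule for $H$ and the last is the
right rule (preceded by (D1) in the case of $\gimp$). The equalities come from
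Lemma~\ref{lem:values} and the distributive laws of Lemma~\ref{lem:sets}. The
inner inclusions follow from the induction hypothesis, since $\sqcap$ and
$\sqcup$ preserve inclusion and $\gneg$ reverses it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the consecution $X\vdash Y$ has no cut-free proof. By
Lemma~\ref{lem:order}(4), $X;\sharp Y$ is non-null, so it belongs to some
point $x_0$. In the $\CBI$-model that Lemma~\ref{lem:model} builds from $x_0$,
we have $x_0\in\lo X$ and $x_0\notin\up Y$. By Lemma~\ref{lem:truth},
$x_0\in\sem{\Psi_X}$ and $x_0\notin\sem{\Upsilon_Y}$. Hence the consecution is
not valid.
\end{proof}

\section{Related and future work}
\label{sec:related}

The statement of Theorem~\ref{thm:main} is due to Brotherston and Calcagno,
whose completeness and cut-elimination theorems together give its cut-free
form. Our contribution is the proof, which draws on several earlier lines of
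work.

\medskip\noindent\emph{Bunched logics:}
The closest earlier argument is that of Docherty and Pym~\cite{DP}, who obtain
completeness for $\CBI$ and many other bunched logics from Stone-type
dualities. A precursor for Boolean $\BI$ is due to Galmiche and
Larchey-Wendling~\cite{GL}. These arguments start from a Hilbert system. To
reach $\DL$ one must also derive that system's axioms and rules there, and
pass between structures and formulas using cut, as in~\cite{BC,Bro};
see~\cite{CGPT} for a general treatment of such derivations. Ordering the
structures themselves removes this stage. The passage from many units to one
in Lemma~\ref{lem:model} follows~\cite[Section~4.1]{BC}, and
Proposition~\ref{prop:duals} and the identities behind Lemma~\ref{lem:sets}
also appear in that paper.

\medskip\noindent\emph{Modal and relevant logics:}
Representing operators by relations between ultrafilters goes back to
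J\'onsson and Tarski~\cite{JT}. Lemma~\ref{lem:product}, which enlarges one
factor at a time, is a version of the extension argument used in that theory
and in Routley and Meyer's semantics for relevant logic~\cite{RM}. The dual
$\inv x$ corresponds to the star operation of that semantics. What we add is
the observation that this construction needs only the cut-free preorder on
structures, and that Lemma~\ref{lem:order}(5) supplies the dual without any
derivation showing that the two negations commute.

\medskip\noindent\emph{Semantic cut-elimination:}
Maximal sets for a cut-free notion of consistency are familiar from
Smullyan~\cite{Smullyan}. Trapping the value of a formula between two
syntactic bounds is the method of Sch\"utte~\cite{Schutte} and
Okada~\cite{Okada}. It has been developed through residuated frames by Galatos
and Jipsen~\cite{GJ}, applied to display calculi by Greco et
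al.~\cite{GJLPT}, and formalised for $\BI$ by Frumin~\cite{Frumin}. The last
four works interpret formulas in algebras of closed sets, so a further
representation theorem would be needed to reach a resource model. We run the
same induction directly on sets of points. Like other countermodel arguments,
ours supplies no reduction procedure for cuts, and for that purpose Belnap's
proof~\cite{Belnap} is still needed. It would be interesting to know whether
the construction can be kept as short for the bunched logics that lack one of
the two classical negations.

\end{document}
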